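\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the existence of magic squares in sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every set of positive integers with at least $N^{\delta}$ elements up to $N$, for infinitely many $N$, contains the entries of an $n\times n$ magic square for all $n\geq C\delta^{-2}$. Here $C$ is an absolute constant. The existence of magic squares of $d^{\textnormal{th}}$ powers of all large orders, which Rome and Yamagishi proved by the circle method, is therefore a consequence of density alone. For larger $n$, the square can be chosen to keep equal line sums under any finite list of integer-valued functions of polynomial growth.

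We also show that, if a small fixed proportion of the entries may repeat, then the critical value of $\delta$ for squares of order $n$ is $n^{-1+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n$ be a positive integer. A \emph{line} of an $n\times n$ array is a row, a column or one of the two main diagonals. We call the array \emph{balanced} if all its lines have the same sum. A \emph{magic square} is a balanced array of distinct positive integers, and a set \emph{contains} a magic square if it contains all of its entries.

It is an old problem to decide which sets contain magic squares. Euler found a $4\times4$ magic square of squares in 1770, and V\'arilly-Alvarado \cite{VA} conjectured that magic squares of squares exist in every large order. Rome and Yamagishi \cite{RY} proved this conjecture, together with its analogue for $d^{\textnormal{th}}$ powers. Their proof uses estimates for Weyl sums from Waring's problem, as well as real and $p$-adic solubility.

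We show that the only property of the powers needed for all large orders is that there are enough of them.

\begin{theorem}\label{main1}
Let $n\geq10^{10}$ and $N\geq1$. Every set $A\subseteq\{1,\ldots,N\}$ with
\[
|A|\geq n^{10}N^{4000/\sqrt n}
\]
contains an $n\times n$ magic square.
\end{theorem}

The point is that the exponent of $N$ tends to $0$. We have not tried to optimise the constants (see Remark \ref{small}). Some lower bound on $n$ is necessary: the middle row of a $3\times3$ magic square is an arithmetic progression, so Behrend's sets \cite{Beh} of size $N^{1-o(1)}$ contain no such square.

The method also allows us to impose several conditions at once.

\begin{theorem}\label{main2}
Let $0<\delta\leq1$, and let $S\subseteq\NN$ satisfy $|S\cap[1,X]|\geq X^\delta$ for infinitely many $X\in\NN$. Let $f_1,\ldots,f_r:S\to\ZZ$ be any functions with $f_i(x)\ll x^{d_i}$, where $d_i\geq0$, and put $D=1+d_1+\cdots+d_r$. Then for every
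\[
n\geq10^{10}(D/\delta)^2
\]
the set $S$ contains an $n\times n$ magic square which remains balanced when any one of the $f_i$ is applied to all its entries.
\end{theorem}

With $f_i(x)=x^i$ we find multimagic squares of every degree in every set of polynomial density. With $f_1(x)=\lfloor x^c\rfloor$ we obtain the theorem of Rome and Yamagishi for every real exponent $c\geq1$. Neither $S$ nor the $f_i$ need any regularity. For example, by \cite{AGP} there are magic squares of Carmichael numbers, of every large order, which remain balanced under both Euler's function and the sum of divisors function.

It is natural to ask how sparse the set can be. For $0\leq\varepsilon<1/2$, let $M_\varepsilon(n,N)$ be the largest size of a set $A\subseteq\{1,\ldots,N\}$ such that every balanced $n\times n$ array over $A$ has fewer than $(1-\varepsilon)n^2$ different entries. Put
\[
\theta_\varepsilon(n)=\limsup_{N\to\infty}\frac{\log M_\varepsilon(n,N)}{\log N}.
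\]
Theorem \ref{main1} gives $\theta_0(n)\ll n^{-1/2}$. For each fixed $\varepsilon>0$ we determine $\theta_\varepsilon(n)$ up to a logarithmic factor.

\begin{theorem}\label{main3}
There is an absolute constant $C$ such that, for $n\geq10^{10}$ and $0<\varepsilon<1/2$,
\[
\frac{2\sqrt{1-2\varepsilon}}{n}-\frac{2}{n^2}\leq\theta_\varepsilon(n)\leq\frac{C\log n}{\varepsilon^2n}.
\]
The lower bound also holds for $\varepsilon=0$.
\end{theorem}

Thus $n^{-1}\ll\theta_0(n)\ll n^{-1/2}$. We expect the lower bound to be closer to the truth, but we have not been able to close this gap.

\subsection{Progress on magic squares with restricted entries}

For $d\geq5$, the result of \cite{RY} gives magic squares of $d^{\textnormal{th}}$ powers when $n\geq4\lceil d(\log d+4.20032)\rceil+20$. Flores \cite{F2} improved this to $n>2\lceil d(\log d+4.20032)\rceil$. He also obtained $K$-multimagic squares for $n>2K(K+1)$, first with some repeated entries allowed \cite{F1} and then with distinct entries \cite{F2}. Chow and Dietmann \cite{CD} have recently proved a linear bound in Waring's problem, and one expects their estimates to give magic squares of $d^{\textnormal{th}}$ powers for $n\gg d$. Our threshold has order $d^2$, so for the full set of $d^{\textnormal{th}}$ powers the circle method gives the better bound. Vinuesa \cite{Vin} proved an asymptotic formula for magic squares of primes. All these results depend on the arithmetic of the set in question.

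For arbitrary sets, the only earlier bounds we know come from general principles. Szemer\'edi's theorem gives $M_0(n,N)=o(N)$ for $n\geq 3$. When a pair of orthogonal diagonal Latin squares of order $n$ exists, any $n^2$ distinct positive sums $u_i+v_j$ can be arranged in a magic square. The K\H{o}v\'ari--S\'os--Tur\'an theorem then gives $M_0(n,N)\ll_nN^{1-1/n}$, where the exponent tends to $1$.

Much more is known for one equation. Ruzsa \cite{Ruz} proved that a subset of $\{1,\ldots,N\}$ with no solution of $x_1+\cdots+x_k=y_1+\cdots+y_k$ in distinct elements has size $O_k(N^{1/k})$. See Frederickson and Yepremyan \cite{FY} for a recent strengthening. Equal sums of like powers have also been used to build squares with equal row and column sums, in Morgenstern's constructions and their generalisation in \cite{Lab}. Those constructions rely on the powers being closed under multiplication.

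\subsection{Outline of the method}

The Fourier integral which counts magic squares has no evident positivity, and for an arbitrary set we have no minor arc estimates. We count instead pairs of $p\times q$ arrays with the same row sums and the same column sums, where $p,q\asymp\sqrt n$. The integrand is then non-negative. As in Ruzsa's argument, H\"older's inequality controls the solutions with repeated entries; the form we need is Hatami's inequality for complete bipartite graphs \cite{Hat}. A deletion argument, in the spirit of the delta-system method, then gives a flexible family of arrays with common row and column sums.

We have no control over the values of these sums. We therefore partition the $n\times n$ grid into small arrays so that every row of the grid collects each of the unknown row sums equally often, and likewise for columns. The diagonals are filled first, using further members of the family. This is possible because each small array contains at most one diagonal cell.

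Theorem \ref{main3} uses a different count, obtained by repeated application of the Cauchy--Schwarz inequality. It applies to much sparser sets, but does not exclude a few repeated entries.

\subsection*{Notation}
Throughout, $G$ is a finite abelian group and $\widehat G$ is its group of characters. We write $\EE$ for an average over a finite set, and $[p]=\{0,\ldots,p-1\}$. The \emph{margins} of an array are the list of its row sums together with the list of its column sums. Implied constants are absolute unless we indicate otherwise.

\section{Magic squares in abelian groups}

In this section we state our two main ingredients and deduce Theorems \ref{main1} and \ref{main2}. The first ingredient is proved in Section \ref{sec:family}.

\begin{proposition}\label{family}
Let $p,q\geq2$ and $L\geq1$ be integers, and put $E=[p]\times[q]$. Suppose that $A\subseteq G$ satisfies
\[
|A|>(L+1)^2(pq)^4|G|^{2/p+2/q}.
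\]
Then there is a non-empty family $\FF\subseteq A^E$ of $p\times q$ arrays with the following properties.
\begin{enumerate}[\rm(i)]
\item All members of $\FF$ have the same margins.
\item Each member of $\FF$ has $pq$ distinct entries.
\item Given $\x\in\FF$, $e\in E$ and $Z\subseteq G$ with $|Z|\leq L$, there is $\y\in\FF$ such that $y_e=x_e$ and $y_f\notin Z$ for all $f\neq e$.
\end{enumerate}
\end{proposition}

By applying (iii) twice in succession, at two different positions, we also obtain the following.
\begin{enumerate}
\item[(iv)] Given $Z\subseteq G$ with $|Z|\leq L$, some member of $\FF$ has no entry in $Z$.
\end{enumerate}

\begin{definition}
A $p\times q$ \emph{tile} in the $n\times n$ grid consists of $p$ distinct rows, indexed by $[p]$, and $q$ distinct columns, indexed by $[q]$. They need not be adjacent. The \emph{cells} of the tile are the $pq$ intersections of these rows and columns. The cell in its $u$-th row and $v$-th column has \emph{position} $(u,v)$.
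\end{definition}

The second ingredient is proved in Section \ref{sec:tiles}.

\begin{proposition}\label{tiling}
Let $n\geq10^{10}$. For $\tau\in\{1,2\}$ there are integers $\lambda_\tau\geq1$ and $p_\tau,q_\tau\geq\sqrt n/1000$ with $p_\tau q_\tau\leq n$, and there is a partition of the $n\times n$ grid into tiles of two types, those of type $\tau$ being $p_\tau\times q_\tau$ tiles, such that the following hold.
\begin{enumerate}[\rm(a)]
\item For each $\tau$ and $u\in[p_\tau]$, every row of the grid is the $u$-th row of exactly $\lambda_\tau$ tiles of type $\tau$. The analogous statement holds for columns.
\item For each $\tau$ and $e\in[p_\tau]\times[q_\tau]$, each main diagonal has exactly $\lambda_\tau$ cells which occupy position $e$ in a tile of type $\tau$.
\item Each tile contains at most one cell from the union of the main diagonals.
\end{enumerate}
\end{proposition}

Together they give the following general result.

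\begin{theorem}\label{group}
Let $n\geq10^{10}$, and suppose that $A\subseteq G$ satisfies $|A|\geq n^9|G|^{4000/\sqrt n}$. Then there is a balanced $n\times n$ array of distinct elements of $A$.
\end{theorem}

\begin{proof}
Take the partition from Proposition \ref{tiling}. We have $(n^2+1)^2n^4<n^9$ and $2/p_\tau+2/q_\tau\leq4000/\sqrt n$. Hence Proposition \ref{family}, with $L=n^2$, gives a family $\FF_\tau$ of $p_\tau\times q_\tau$ arrays for each $\tau$. By (i), the entries of every member of $\FF_\tau$ have the same total, say $s_\tau$. We fill the grid step by step, always taking $Z$ to be the set of values already written.

By (b), each diagonal can be partitioned into $\lambda_1$ \emph{bundles} of type $1$ and $\lambda_2$ bundles of type $2$, where a bundle of type $\tau$ has one cell of type $\tau$ in each position. For each bundle in turn, use (iv) to choose $\x\in\FF_\tau$ with no entry in $Z$, and write $x_e$ in the cell of the bundle with position $e$. There is one exception. If $n$ is odd, the central cell lies in two bundles. For the second of these we use (iii), keeping the central value and making the other entries new. Both diagonals now have sum $\lambda_1s_1+\lambda_2s_2$.

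Next we fill the tiles. By (c), a tile of type $\tau$ has at most one filled cell. If it has one, in position $e$, then the value there is $x_e$ for some $\x\in\FF_\tau$. By (iii) we can complete the tile to a member of $\FF_\tau$ using new values. If it has no filled cell, we use (iv).

By (ii) and the choice of $Z$, all $n^2$ entries are distinct. By (a) and (i), the sum of any row of the grid is obtained by adding each row sum of $\FF_\tau$ exactly $\lambda_\tau$ times, for $\tau=1,2$. It therefore equals $\lambda_1s_1+\lambda_2s_2$. The same holds for columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Regard $A$ as a subset of $G=\ZZ/nN\ZZ$. Since $4000/\sqrt n\leq1$, Theorem \ref{group} applies. The line sums of the resulting array are congruent modulo $nN$ and lie in $[n,nN]$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Here implied constants may depend on $n$ and the $f_i$. Put $f_0(x)=x$ and $d_0=1$, and take a large $X$ with $|S\cap[1,X]|\geq X^\delta$. Choose positive integers $m_i\ll X^{d_i}$ such that $m_i>2n|f_i(x)|$ for all $x\in S\cap[1,X]$. The map $x\mapsto(f_0(x),\ldots,f_r(x))$ embeds $S\cap[1,X]$ in $G=\prod_{i=0}^r\ZZ/m_i\ZZ$, and
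\[
n^9|G|^{4000/\sqrt n}\ll X^{4000D/\sqrt n}\leq X^{\delta/25}.
\]
Thus Theorem \ref{group} applies to the image. By the choice of $m_i$, the resulting congruences between line sums are equalities.
\end{proof}

\section{Arrays with equal margins: Proof of Proposition \ref{family}}\label{sec:family}

Let $\Omega$ be a finite set. For $g:\Omega\times\Omega\to[0,\infty)$ we define
\[
\|g\|=\Bigl(\EE_{\balpha\in\Omega^p}\,\EE_{\bbeta\in\Omega^q}\prod_{(u,v)\in E}g(\alpha_u,\beta_v)\Bigr)^{1/pq}.
\]
The next lemma is due to Hatami \cite{Hat}. We include the short proof.

\begin{lemma}\label{holder}
For any functions $g_{u,v}:\Omega\times\Omega\to[0,\infty)$ we have
\[
\EE_{\balpha}\,\EE_{\bbeta}\prod_{(u,v)\in E}g_{u,v}(\alpha_u,\beta_v)\leq\prod_{(u,v)\in E}\|g_{u,v}\|.
\]
\end{lemma}

\begin{proof}
For fixed $\bbeta$, the average over $\balpha$ is a product of $p$ factors. By H\"older's inequality, the left-hand side is at most $\prod_uJ_u^{1/p}$, where
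\[
J_u=\EE_{\bbeta}\Bigl(\EE_{\alpha\in\Omega}\prod_{v\in[q]}g_{u,v}(\alpha,\beta_v)\Bigr)^p
=\EE_{\balpha}\prod_{v\in[q]}\Bigl(\EE_{\beta\in\Omega}\prod_{u'\in[p]}g_{u,v}(\alpha_{u'},\beta)\Bigr).
\]
A second application of H\"older's inequality gives $J_u\leq\prod_v\|g_{u,v}\|^p$.
\end{proof}

Put $a=|A|$ and $b=pq$. For $\m\in G^p\times G^q$, let $r(\m)$ be the number of $\x\in A^E$ with margins $\m$. For distinct $e,f\in E$ and for $z,w\in A$, let $r_{e,f}(\m;z,w)$ be the number of these arrays with $x_e=z$ and $x_f=w$. Set
\[
T=\sum_\m r(\m)^2\qquad\textnormal{and}\qquad T_{e,f}=\sum_\m\sum_{z,w\in A}r_{e,f}(\m;z,w)^2.
\]

\begin{lemma}\label{pairs}
For distinct $e,f\in E$ we have $T_{e,f}\leq a^{-2}|G|^{2/p+2/q}\,T$.
\end{lemma}

\begin{proof}
Take $\Omega=\widehat G$ and $g(\alpha,\beta)=|\sum_{x\in A}\alpha(x)\beta(x)|^2$. The quantity $T$ counts pairs $(\x,\y)$ with equal margins, so $T=\|g\|^b$ by orthogonality. The quantity $T_{e,f}$ counts those pairs which also satisfy $x_e=y_e$ and $x_f=y_f$. These entries cancel from the equations, and so
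\[
T_{e,f}=a^2\,\EE_{\balpha}\,\EE_{\bbeta}\prod_{(u,v)\in E\setminus\{e,f\}}g(\alpha_u,\beta_v)\leq a^2\|g\|^{b-2}=a^2T^{1-2/b}.
\]
Here we used Lemma \ref{holder}, with the constant function $1$ at $e$ and $f$. Finally, $T\geq a^{2b}|G|^{-p-q}$ by the Cauchy--Schwarz inequality, whence $T^{-2/b}\leq a^{-4}|G|^{2/p+2/q}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{family}]
Define
\[
\Delta(\m)=\sum_{e\in E}\,\sum_{f\in E\setminus\{e\}}\,\sum_{z\in A}\,\max_{w\in A}r_{e,f}(\m;z,w).
\]
This sum has at most $b^2a$ terms. By the Cauchy--Schwarz inequality, Lemma \ref{pairs} and the hypothesis on $a$,
\[
\sum_\m\Delta(\m)^2\leq b^2a\sum_{e\neq f}T_{e,f}\leq\frac{b^4|G|^{2/p+2/q}}{a}\,T<\frac{T}{(L+1)^2}.
\]
We may therefore fix $\m$ with
\begin{equation}\label{goodm}
r(\m)>(L+1)\Delta(\m).
\end{equation}

Start with the family of all arrays in $A^E$ with margins $\m$, and delete those with a repeated entry. The number deleted is at most $\sum_{e\neq f}\sum_zr_{e,f}(\m;z,z)\leq\Delta(\m)$.

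Call a pair $(e,z)\in E\times A$ \emph{blocked} if some array in the current family has $x_e=z$, and there is a set $Z\subseteq A$ with $|Z|\leq L$ such that every such array has $x_f\in Z$ for some $f\neq e$. While a blocked pair exists, choose one and delete all arrays with $x_e=z$. This step deletes at most
\[
L\sum_{f\neq e}\max_{w\in A}r_{e,f}(\m;z,w)
\]
arrays. No pair is chosen twice, so the process stops after deleting at most $L\Delta(\m)$ arrays.

By \eqref{goodm}, the remaining family $\FF$ is non-empty. It satisfies (i) and (ii) by construction, and it satisfies (iii) because no pair is blocked.
\end{proof}

\section{Tiling the grid: Proof of Proposition \ref{tiling}}\label{sec:tiles}

\subsection{The parameters}

We write $b_\tau=p_\tau q_\tau$, $\ell=\lambda_1b_1$ and $\lambda_2=12$.

\begin{lemma}\label{param}
For $n\geq10^{10}$ there are integers $8\leq\lambda_1\leq79$ and $p_\tau,q_\tau\geq\sqrt n/1000$ such that
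\[
n=\ell+12b_2,\qquad b_2\leq\ell\leq2b_2,\qquad\gcd(b_1b_2,6)=1.
\]
\end{lemma}

\begin{proof}
Choose $\lambda_1\in[8,79]$ with $\lambda_1\equiv n-12\pmod{72}$. Put $k=\lfloor\sqrt n/1000\rfloor\geq100$. By Bertrand's postulate there are primes $k<p_1\leq2k<p_2\leq4k$. The congruences
\[
b_1\equiv1\pmod{72},\qquad b_1\equiv0\pmod{p_1},\qquad\lambda_1b_1\equiv n\pmod{p_2}
\]
determine one residue class modulo $72p_1p_2$. Since $72\lambda_1p_1p_2<n/20<n/7-n/13$, some $b_1$ in this class satisfies $n/13\leq\lambda_1b_1\leq n/7$.

Put $b_2=(n-\ell)/12$. This is an integer congruent to $1$ modulo $6$ and divisible by $p_2$, and $b_2\leq\ell\leq2b_2$. Finally, $b_\tau\geq n/(13\cdot79)$ and $p_\tau\leq\sqrt n/250$, so $q_\tau=b_\tau/p_\tau\geq\sqrt n/1000$.
\end{proof}

\subsection{The tiles}\label{subsec:tiles}

Index the rows and columns by $[n]$. The \emph{colour} of the cell $(i,j)$ is the integer $c\equiv j-i\pmod n$ with $-4b_1\leq c<n-4b_1$. Split this range into consecutive intervals, called \emph{windows}: first $\lambda_1$ windows of type $1$ and length $b_1$, then $12$ windows of type $2$ and length $b_2$. Since $8b_1\leq\ell\leq2b_2$, the windows of type $1$ cover $[-4b_1,4b_1)$ and those of type $2$ cover $[2b_2,n-b_2)$.

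To each window $[c_0,c_0+b_\tau)$ of type $\tau$ and each $h\in[n]$ we attach a tile of type $\tau$. Its rows and columns are, modulo $n$,
\begin{equation}\label{tile}
h-q_\tau u\quad(u\in[p_\tau])\qquad\textnormal{and}\qquad h+c_0+v\quad(v\in[q_\tau]).
\end{equation}
The cell in position $(u,v)$ has colour $c_0+q_\tau u+v$. Hence the $n$ tiles attached to a window partition the cells whose colours lie in that window. Every row of the grid is the $u$-th row of exactly one of these $n$ tiles, and likewise for columns. This proves (a). We also note that two cells of type $\tau$ have the same position if and only if their colours are congruent modulo $b_\tau$.

\subsection{The diagonals}\label{subsec:diag}

We construct a permutation $\pi$ of $[n]$ and an involution $\sigma$ of $[n]$ with at most one fixed point, and set
\[
D_1=\{(i,\pi(i)):i\in[n]\},\qquad D_2=\{(i,\pi(\sigma(i))):i\in[n]\}.
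\]
List the rows as $i_1,\ldots,i_n$ with $\sigma(i_s)=i_{n+1-s}$, and list the columns as $\pi(i_1),\ldots,\pi(i_n)$. In this order $D_1$ and $D_2$ are the main diagonals. Reordering preserves (a), so it suffices to prove (b) and (c) for $D_1$ and $D_2$.

Write the elements of $[n]$ as
\[
\langle I,x\rangle_1=Ib_1+x\quad(I\in[\lambda_1])\qquad\textnormal{and}\qquad\langle I,x\rangle_2=\ell+Ib_2+x\quad(I\in[12]).
\]
Here $x$ is always reduced modulo $b_\tau$ to lie in $[b_\tau]$, and for $\tau=2$ the index $I$ is reduced modulo $12$. Define
\[
\pi\langle I,x\rangle_1=\langle I,2x\rangle_1,\qquad
\pi\langle I,x\rangle_2=\langle I+3,2x\rangle_2,\qquad
\sigma\langle I,x\rangle_2=\langle I+6,-x\rangle_2.
\]
Since $b_1$ and $b_2$ are odd, $\pi$ is a permutation.

To complete the definition of $\sigma$, split $[\lambda_1]$ into intervals of length $4$, $5$ or $6$, with at most one of length $5$. This is possible because $\lambda_1\geq8$. We put $\sigma\langle I,x\rangle_1=\langle I',-x\rangle_1$, where $I'$ is given as follows.
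\begin{itemize}
\item On an interval of length $4$ or $6$, rotate $I$ cyclically by half the length.
\item On an interval of length $5$, rotate $I$ by $2$ if $0<x<b_1/2$, and by $-2$ if $x>b_1/2$. If $x=0$, exchange the first and third elements, exchange the second and fourth, and fix the fifth.
\end{itemize}
Then $\sigma$ is an involution with at most one fixed point, and away from that point $|I'-I|\in\{2,3\}$.

Consider a cell of $D_1$ or $D_2$ in row $\langle I,x\rangle_\tau$. Its column is $\langle J,y\rangle_\tau$ for some $J$, where
\begin{equation}\label{slope}
y\equiv2x\pmod{b_\tau}\ \textnormal{ on }D_1,\qquad y\equiv-2x\pmod{b_\tau}\ \textnormal{ on }D_2.
\end{equation}
If $\tau=1$, its colour is $c=(J-I)b_1+y-x$, and
\begin{equation}\label{range1}
|c|<b_1\ \textnormal{ on }D_1,\qquad b_1<|c|<4b_1\ \textnormal{ on }D_2\setminus D_1.
\end{equation}
If $\tau=2$, its colour is $c=\kappa+y-x$, where $\kappa$ depends only on $I$ and the diagonal. Indeed, since $n=12b_2+\ell$, we have $\kappa\in\{3b_2,3b_2+\ell\}$ on $D_1$ and $\kappa\in\{9b_2,9b_2+\ell\}$ on $D_2$. Thus
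\begin{equation}\label{range2}
2b_2<c<6b_2\ \textnormal{ on }D_1,\qquad 8b_2<c<n-2b_2\ \textnormal{ on }D_2.
\end{equation}
In both cases the cell lies in a tile of type $\tau$.

\begin{proof}[Proof of \textnormal{(b)}]
Fix $\tau$, $I$ and one of the diagonals. By \eqref{slope}, the colour of its cell in row $\langle I,x\rangle_\tau$ is congruent modulo $b_\tau$ to a constant plus $x$ on $D_1$, and to a constant minus $3x$ on $D_2$. Since $3\nmid b_\tau$, every position of type $\tau$ occurs exactly once as $x$ varies. There are $\lambda_\tau$ values of $I$, and (b) follows.
\end{proof}

\begin{proof}[Proof of \textnormal{(c)}]
Suppose that $(i,j),(i',j')\in D_1\cup D_2$ occupy positions $(u,v)$ and $(u',v')$ in one tile of type $\tau$. Their colours lie in the same window. The windows of type $1$ begin at multiples of $b_1$, so \eqref{range1} and \eqref{range2} show that both cells lie in $D_1$ or both lie in $D_2$. By \eqref{slope},
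\begin{equation}\label{cong}
j-j'\equiv\pm2(i-i')\pmod{b_\tau}.
\end{equation}
The numbers $i,i',j,j'$ all have the form $\langle\cdot,\cdot\rangle_\tau$. These indices fill an interval of length at most $n-b_\tau$; for $\tau=2$ this uses $\ell\geq b_2$. The congruences modulo $n$ given by \eqref{tile} are therefore equalities:
\[
i-i'=-q_\tau(u-u'),\qquad j-j'=v-v'.
\]
Now \eqref{cong} gives $q_\tau\mid v-v'$, so $v=v'$. It then gives $p_\tau\mid2(u-u')$, so $u=u'$. The two cells coincide.
\end{proof}

\begin{remark}\label{small}
The large constants arise from treating every large $n$. If $n=4k^2$ with $k>1$ and $\gcd(k,6)=1$, one can use a single type of tile, with $p=q=k$, $\lambda=4$, $\pi\langle I,x\rangle=\langle I,2x\rangle$ and $\sigma\langle I,x\rangle=\langle I+2,-x\rangle$. The exponent $4000/\sqrt n$ then becomes $8/\sqrt n$.
\end{remark}

\section{Squares with few repeated entries: Proof of Theorem \ref{main3}}

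\subsection{Counting arrays with constant margins}

The following doubling argument is similar in spirit to the usual proof of Szemer\'edi's cube lemma.

\begin{lemma}\label{dyadic}
Let $t=2^m$ and $A\subseteq G$. There is $\mu\in G$ such that at least
\[
|A|^{t^2}|G|^{-t(1+m/2)}
\]
arrays in $A^{t\times t}$ have all their row and column sums equal to $\mu$.
\end{lemma}

\begin{proof}
Index the columns by $\ZZ/t\ZZ$. For $0\leq j\leq m$, let $\mathcal Z_j$ be the set of $2^j\times t$ arrays over $A$ in which every row has sum $\mu$, and the entries in each residue class of columns modulo $2^j$ also have sum $\mu$. By the pigeonhole principle we can choose $\mu$ with $|\mathcal Z_0|\geq|A|^t/|G|$.

Let $j<m$. For $\x\in\mathcal Z_j$ and $r\in[2^j]$, let $\phi_r(\x)$ be the sum of the entries in the columns congruent to $r$ modulo $2^{j+1}$. The columns congruent to $r+2^j$ then have total $\mu-\phi_r(\x)$.

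Suppose that $\x,\y\in\mathcal Z_j$ satisfy $\phi_r(\x)=\phi_r(\y)$ for all $r$. Shift the columns of $\y$ cyclically by $2^j$, and place the result below $\x$. In the new array every class of columns modulo $2^{j+1}$ has total $\mu$, so it lies in $\mathcal Z_{j+1}$. Different pairs give different arrays. By the Cauchy--Schwarz inequality,
\[
|\mathcal Z_{j+1}|\geq|\mathcal Z_j|^2|G|^{-2^j}.
\]
By induction $|\mathcal Z_j|\geq|A|^{2^jt}|G|^{-2^j(1+j/2)}$, and the case $j=m$ is the lemma.
\end{proof}

\subsection{The upper bound}

We use the tiling of Section \ref{sec:tiles} in its original coordinates, so that the diagonals are $D_1$ and $D_2$. Let $t=2^m\leq n$. Cut the grid into $t\times t$ blocks of consecutive rows and columns, leaving out at most $2tn$ cells. Call a block \emph{good} if all its colours lie in one window and it avoids $D_1\cup D_2$.

If a block meets two windows, then each of its colours is within $2t$ of an endpoint of a window, modulo $n$. There are at most $91$ windows, so such blocks contain $O(tn)$ cells. By Section \ref{subsec:diag}, the set $D_1\cup D_2$ is a union of $O(1)$ segments of the form $\{(i+s,j\pm2s):0\leq s<h\}$, each of which meets $O(n/t)$ blocks. Hence the good blocks cover all but $C_1tn$ cells, for some absolute constant $C_1\geq1$.

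We may assume that $\varepsilon n\geq2C_1$, since otherwise the claimed upper bound exceeds $1$ when $C$ is large. Choose $t=2^m$ with
\[
\frac{\varepsilon n}{4C_1}<t\leq\frac{\varepsilon n}{2C_1}.
\]
The good blocks then cover at least $(1-\varepsilon/2)n^2$ cells. Let $G=\ZZ/nN\ZZ$, and suppose that $A\subseteq\{1,\ldots,N\}$ satisfies
\begin{equation}\label{size}
a=|A|>2^{1+2/\varepsilon}n^2|G|^{(m+2)/(\varepsilon t)}.
\end{equation}
Take $\mu$ from Lemma \ref{dyadic}, and choose $z_0,\ldots,z_{t-1}\in A$ with sum $\mu$ in $G$.

In each tile of type $\tau$, write $z_{q_\tau u+v}$ in position $(u,v)$, where the subscript is read modulo $t$. By (a) and (b), the resulting $n\times n$ array is balanced. Along a row or column of a good block, the colours are $t$ consecutive integers in one window. Each row and column of the block therefore has sum $\mu$. We may thus replace a good block by any array counted in Lemma \ref{dyadic}, without changing any line sum in $G$.

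We make these replacements one at a time. Let $Z$ be the set of values used in earlier replacements. Call an entry of a $t\times t$ array \emph{old} if it lies in $Z$ or equals an entry that precedes it in reading order. An old entry has at most $2n^2$ possible values. Hence the number of arrays in $A^{t\times t}$ with more than $\varepsilon t^2/2$ old entries is at most
\[
2^{t^2}a^{t^2}(2n^2/a)^{\varepsilon t^2/2}<a^{t^2}|G|^{-t(1+m/2)},
\]
by \eqref{size}. By Lemma \ref{dyadic}, some admissible replacement has at least $(1-\varepsilon/2)t^2$ different values outside $Z$.

The final array has at least $(1-\varepsilon/2)^2n^2\geq(1-\varepsilon)n^2$ different entries. It is balanced in $G$, and hence in $\ZZ$. Therefore
\[
\theta_\varepsilon(n)\leq\frac{m+2}{\varepsilon t}\ll\frac{\log n}{\varepsilon^2n}.
\]

\subsection{The lower bound}

Let $0\leq\varepsilon<1/2$, and put $\theta=(2n\sqrt{1-2\varepsilon}-2)/n^2$. We may assume that $\theta>0$.

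Fix a partition of the cells into $K\geq(1-\varepsilon)n^2$ classes. We count balanced arrays over $\{1,\ldots,N\}$ in which two entries are equal exactly when their cells lie in the same class. At least $2K-n^2\geq(1-2\varepsilon)n^2$ classes consist of one cell. Regard these cells as the edges of a bipartite graph on the rows and columns, and take a spanning forest, with $r$ edges.

A component containing $r_i\geq1$ edges of the forest has at most $(r_i+1)^2/4$ edges in all. Hence
\[
(1-2\varepsilon)n^2\leq\sum_i\frac{(r_i+1)^2}{4}\leq\frac{(r+1)^2}{4},
\]
which gives $r-1\geq\theta n^2\geq\theta K$. The common line sum and the entries outside the forest determine the remaining entries, by successive removal of leaves. There are therefore at most $nN^{K-r+1}$ such arrays.

Now form $A$ by including each element of $\{1,\ldots,N\}$ independently with probability $cN^{\theta-1}$, where $0<c<1$. The expected number of these arrays with all entries in $A$ is at most
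\[
nc^KN^{\theta K-r+1}\leq nc.
\]
There are $O_n(1)$ partitions. If $c$ is small enough in terms of $n$, then with probability at least $3/4$ no balanced array over $A$ has $(1-\varepsilon)n^2$ or more different entries. By Chebyshev's inequality, $|A|\geq cN^\theta/2$ with probability tending to $1$. Thus $M_\varepsilon(n,N)\gg_nN^\theta$ for large $N$, and $\theta_\varepsilon(n)\geq\theta$. This completes the proof of Theorem \ref{main3}. \qed

\end{document}
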